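\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
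\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\corank}{corank}

\title{\bf Associated Varieties and the Range of\\ Chow--Lam Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pratt showed that, under a dimension hypothesis, a hypersurface of conormal rank $k<\ell$ in $\Gr(\ell,n)$ is a Chow--Lam discriminant of a subvariety of $\Gr(k,n)$, and asked which subvarieties have nontrivial discriminants. We remove the hypothesis, extend the theorem to a bijection covering every codimension, and answer the question with an exact codimension formula. We then describe the set of $\ell$ for which a given variety yields a hypersurface. For $k=1$ this set is classically an interval. We show that for $k=2$ it is an arithmetic progression with difference one or two, that for every fixed $k$ the same holds away from its ends, and that for large $k$ it is arbitrary. We also compute it for all smooth complete intersections.
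\end{abstract}

\section{Introduction}

A cotangent vector to the complex Grassmannian $\Gr(\ell,n)$ at $Q$ is a homomorphism $\bC^n/Q\to Q$. Equivalently, it is an endomorphism $x$ of $\bC^n$ with $\im x\subset Q\subset\ker x$. Following Pratt \cite{Pratt}, the \emph{conormal rank} of a subvariety is the rank of its general conormal vector. Subvarieties are irreducible throughout. This article concerns the following construction.

\begin{definition}\label{def:associated}
Let $\cV\subset\Gr(k,n)$ have conormal rank $k\geq1$, and let $k\leq\ell\leq n-k$. The \emph{associated variety} $\cY_\ell(\cV)\subset\Gr(\ell,n)$ is the closure of
\[
\{Q \ :\ L\subset Q\subset\ker x\text{ for some }L\in\cV_{\rm reg}\text{ and some rank $k$ conormal vector $x$ at $L$}\}.
\]
We write $c_\cV(\ell)$ for its codimension. The \emph{range} of $\cV$ is $H(\cV):=\{\ell: c_\cV(\ell)=1\}$.
\end{definition}

Thus $\cY_k(\cV)=\cV$, and for $2k<n$ the variety $\cY_{n-k}(\cV)$ is the dual variety of Chaput \cite{Chaput}. Suppose that $\ell>k$, and that $i:=\dim\cV-k(n-\ell)+1$ satisfies
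\begin{equation}\label{eq:hyp}
0\leq i\leq k(\ell-k).
\end{equation}
The \emph{Chow--Lam discriminant} $\mathrm{CL}^i_\cV$ of \cite[Definition 4.2]{Pratt} is then the equation of $\cY_\ell(\cV)$ if $\ell\in H(\cV)$, and is $1$ otherwise. The variety $\cY_\ell(\cV)$ lies in the \emph{principal Chow--Lam locus} \cite{PS,Pratt}, the closure of the set of $Q$ for which $\Gr(k,Q)$ meets $\cV_{\rm reg}$ non-transversely.

For $k=1$ the theory has two halves. First, Gelfand, Kapranov and Zelevinsky proved that every hypersurface of conormal rank one is associated to a projective variety \cite[Theorem 4.3.14]{GKZ}. Kohn and Mathews extended this to all codimensions \cite[Theorem 1]{KM}. Second, one knows which associated varieties are hypersurfaces. By work of Holme \cite{Holme} and Kohn \cite[Corollary 6]{Kohn},
\begin{equation}\label{eq:holme}
H(\cV)=\{\ell\ :\ \codim\cV\leq\ell\leq n-\codim\cV^\vee\}.
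\end{equation}

For general $k$, Pratt attaches a variety $\cV\subset\Gr(k,n)$ to each hypersurface of conormal rank $k<\ell$, and proves that the hypersurface equals $\cY_\ell(\cV)$ provided that \eqref{eq:hyp} holds \cite[Theorem 1.6]{Pratt}. The second half is posed as \cite[Question 4.8]{Pratt}. We begin by completing the first half.

\begin{theorem}\label{thm:bijection}
Let $1\leq k\leq\min(\ell,n-\ell)$. The map $\cV\mapsto\cY_\ell(\cV)$ is a bijection from the subvarieties of $\Gr(k,n)$ of conormal rank $k$ to the subvarieties of $\Gr(\ell,n)$ of conormal rank $k$. If $\cY_\ell(\cV)$ is a hypersurface, then \eqref{eq:hyp} holds. In particular, every hypersurface of conormal rank $k<\ell$ is defined by the Chow--Lam discriminant of a unique subvariety of $\Gr(k,n)$.
\end{theorem}

The proof is a short extension of Pratt's conormal reduction. Most of our work concerns the second half, which identifies the varieties that correspond to hypersurfaces.

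Let $(L,x)$ be a general point of the conormal bundle of $\cV$. A complement $W$ to $L$ gives an affine chart $\Hom(L,W)$ centered at $L$. Choose a local function $F$ on this chart which vanishes on $\cV$ and has $dF_L=x$. Put
\begin{equation}\label{eq:data}
M:=W\cap\ker x,\qquad P:=T_L\cV\cap\Hom(L,M),\qquad q:=\operatorname{Hess}_L(F)|_P.
\end{equation}
Then $\dim M=n-2k$. For a subspace $A\subset M$, let $P_A:=P\cap\Hom(L,A)$. The following analogue of Katz's formula for dual varieties \cite{Katz} decides whether a discriminant is trivial.

\begin{theorem}\label{thm:hessian}
For a general subspace $A\subset M$ of dimension $a$, we have
\[
c_\cV(k+a)=\codim\cV-ka+\dim P_A+\corank(q|_{P_A}).
\]
\end{theorem}

Proposition \ref{prop:polar} gives a second criterion, in terms of polar degrees. In view of \eqref{eq:holme}, one might expect these criteria always to select an interval. They do not.

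\begin{example}[Hyperplane sections]\label{eg:hyperplane}
Let $\cV\subset\Gr(2,n)$ be a smooth hyperplane section, given by a skew form $\eta$. For even $\ell$, the variety $\cY_\ell(\cV)$ is the hypersurface $\Pf(\eta|_Q)=0$. For odd $\ell$ it has codimension three. For a smooth hyperplane section of $\Gr(3,n)$, the codimensions are $1,4,3,1,1,\ldots$, so the range is $\{3,6,7,8,\ldots\}$. Both statements follow from Theorem \ref{thm:ci}.
\end{example}

Our main result says that these two phenomena, parity and irregularity near the ends, are the only ones.

\begin{theorem}\label{thm:range}
Let $\cV\subset\Gr(k,n)$ have conormal rank $k$. There is a convex function $g_\cV\geq1$, given explicitly in \eqref{eq:g} as a maximum of affine functions with slopes in $\{-k,\ldots,k\}$, such that the following hold.
\begin{enumerate}
\item[\rm(a)] For all $\ell$, we have $g_\cV(\ell)\leq c_\cV(\ell)\leq g_\cV(\ell)+\lfloor k^2/2\rfloor$.
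\item[\rm(b)] Let $I\subset[k,n-k]$ be an interval of integers on which $g_\cV$ is affine. If $\ell\in I$ has distance at least $18k^4$ from both ends of $I$, then
\[
c_\cV(\ell)-g_\cV(\ell)=\min\{c_\cV(\ell')-g_\cV(\ell')\ :\ \ell'\in I,\ \ell'\equiv\ell \bmod 2\}.
\]
\item[\rm(c)] If $k=2$, then $H(\cV)$ is empty or an arithmetic progression with difference $1$ or $2$.
\end{enumerate}
\end{theorem}

In particular, $H(\cV)$ lies in the interval $\{g_\cV=1\}$. At distance at least $18k^4$ from the ends of this interval, an integer belongs to $H(\cV)$ if and only if some integer of the same parity does. The bounds do not depend on $n$ or on $\cV$. For $k=1$, part (a) recovers \eqref{eq:holme}. The constant in (a) is optimal for $k\leq2$, and optimal up to a factor of two for all $k$. We do not claim that $18k^4$ is optimal, but the threshold must grow at least linearly in $k$; see Example \ref{eg:sharp}. Part (c) fails for $k=3$ by Example \ref{eg:hyperplane}.

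When $k$ is large compared with $n-2k$, there is no constraint at all.

\begin{theorem}\label{thm:universal}
Let $m,k,c_0,\ldots,c_m$ be positive integers with $k\geq m\sum_a(c_a-1)$. There is a variety $\cV\subset\Gr(k,2k+m)$ of conormal rank $k$ such that $c_\cV(k+a)=c_a$ for $0\leq a\leq m$.
\end{theorem}

Table \ref{tab:range} collects these statements.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|}
\hline
$k=1$ & an interval & \cite{Holme,Kohn}\\ \hline
$k=2$ & a progression with difference $1$ or $2$ & Theorem \ref{thm:range}(c)\\ \hline
any $k$ & the same, except within $18k^4$ of the ends & Theorem \ref{thm:range}(b)\\ \hline
$k\geq m(m+1)$ & any subset of $\{k,\ldots,k+m\}$ & Theorem \ref{thm:universal}\\ \hline
\end{tabular}
\caption{The range of a variety of conormal rank $k$ in $\Gr(k,2k+m)$.}\label{tab:range}
\end{table}

Section \ref{sec:associated} contains the proof of Theorem \ref{thm:bijection}, and Section \ref{sec:codim} gives the two criteria. In Section \ref{sec:sequences} we translate the study of $c_\cV$ into linear algebra, and prove Theorem \ref{thm:universal} and parts (a) and (c) of Theorem \ref{thm:range}. Part (b) is proved in Section \ref{sec:periodicity}, using a theorem of Derksen and Makam on spaces of matrices. Section \ref{sec:ci} treats smooth complete intersections.

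\section{Associated varieties}\label{sec:associated}

In this section we prove Theorem \ref{thm:bijection}. We write $\Con(\cY)$ for the closure of the conormal bundle of $\cY_{\rm reg}$, and $\lambda_\ell$ for the tautological one-form on $T^*\Gr(\ell,n)$. A form is said to vanish on a variety if it restricts to zero on the regular locus.

The form $\lambda_\ell$ vanishes on every conormal variety. Conversely, generic smoothness shows that a variety on which $\lambda_\ell$ vanishes lies in the conormal variety of the closure of its projection. Such a variety therefore has dimension at most $\ell(n-\ell)$, with equality exactly when it is dense in that conormal variety.

For $1\leq r\leq\min(\ell,n-\ell)$, let $D_r^\circ\subset T^*\Gr(\ell,n)$ be the locus of covectors of rank $r$. Consider the map
\[
\mu:D_r^\circ\to O_r:=\{x\in\End(\bC^n): x^2=0,\ \rk x=r\},\qquad (Q,x)\mapsto x.
\]
It is a bundle with fiber $\Gr(\ell-r,n-2r)$. For $\ell=r$ it is an isomorphism, so we may regard $O_r$ as an open subset of $T^*\Gr(r,n)$. We will use the identity
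\begin{equation}\label{eq:dims}
r(n-r)+(\ell-r)(n-\ell-r)=\ell(n-\ell).
\end{equation}
The first assertion of the next lemma is \cite[Lemma 6.2]{Pratt}.

\begin{lemma}\label{lem:form}
We have $\mu^*\lambda_r=\lambda_\ell|_{D_r^\circ}$. Hence, if $\lambda_\ell$ vanishes on a variety $C\subset D_r^\circ$, then $\lambda_r$ vanishes on $\overline{\mu(C)}$, and $\dim\mu(C)\leq r(n-r)$.
\end{lemma}

\begin{proof}
The group $\mathrm{GL}_n$ acts transitively on $D_r^\circ$, and $\mu$ is equivariant. On the tangent vector at $(Q,x)$ induced by $\theta\in\End(\bC^n)$, both forms take the value $\tr(x\theta)$. The second assertion follows by generic smoothness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bijection}]
Let $\mathcal L$ be the set of closed subvarieties of $O_k$ of dimension $k(n-k)$ on which $\lambda_k$ vanishes. For $\Lambda\in\mathcal L$, the variety $\mu^{-1}(\Lambda)$ is irreducible of dimension $\ell(n-\ell)$, and $\lambda_\ell$ vanishes on it. Its closure is thus $\Con(\cY)$ for a unique variety $\cY$, which has conormal rank $k$.

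Conversely, let $\cY\subset\Gr(\ell,n)$ have conormal rank $k$. Put $C=\Con(\cY)\cap D_k^\circ$ and $\Lambda=\mu(C)$. Since $\mu$ is proper, $\Lambda$ is closed. By Lemma \ref{lem:form} and \eqref{eq:dims},
\[
\ell(n-\ell)=\dim C\leq\dim\mu^{-1}(\Lambda)\leq\ell(n-\ell).
\]
Hence $\Lambda\in\mathcal L$ and $C=\mu^{-1}(\Lambda)$. So for each $\ell$, the subvarieties of $\Gr(\ell,n)$ of conormal rank $k$ are in bijection with $\mathcal L$. Composing the bijections for $k$ and for $\ell$ gives the map $\cV\mapsto\cY_\ell(\cV)$.

Every $Q\in\cY_\ell(\cV)$ contains some $L\in\cV$, so
\begin{equation}\label{eq:sweep}
\dim\cY_\ell(\cV)\leq\dim\cV+(\ell-k)(n-\ell).
\end{equation}
For a hypersurface this says that $i\geq0$. The inequality $i\leq k(\ell-k)$ says that $\cV\neq\Gr(k,n)$, which holds because $\cV$ has positive conormal rank.
\end{proof}

As a consequence, the rank bound of \cite[Theorem 1.5]{Pratt} becomes an equivalence.

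\begin{corollary}
Let $1\leq k<\ell<n$. A hypersurface $\cH\subset\Gr(\ell,n)$ has conormal rank at most $k$ if and only if it is a component of the principal Chow--Lam locus of a subvariety of $\Gr(k,n)$.
\end{corollary}

\begin{proof}
The ``if'' direction is proved, one component at a time, in \cite[Lemma 5.2]{Pratt}. Suppose that $\cH$ has conormal rank $r\leq k$, and let $\Lambda\subset O_r$ correspond to it. Since $r\leq k\leq n-r$, the variety $\Lambda$ also corresponds to some $\cV\subset\Gr(k,n)$. The triples $(x,L,Q)$ with $x\in\Lambda$ and $\im x\subset L\subset Q\subset\ker x$ form an irreducible variety dominating both $\cV$ and $\cH$. For a general triple, $x$ is conormal to both $\cV$ and $\Gr(k,Q)$ at $L$. So $\cH$ lies in the principal Chow--Lam locus of $\cV$, which is a proper subset by Kleiman's theorem \cite{Kleiman}. Condition \eqref{eq:hyp} follows as in \eqref{eq:sweep}.
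\end{proof}

\section{Codimension and degree}\label{sec:codim}

We now give two criteria for an associated variety to be a hypersurface. The first is local and the second is cohomological. Throughout, $\cV\subset\Gr(k,n)$ has conormal rank $k$.

\subsection{The Hessian formula}

\begin{proof}[Proof of Theorem \ref{thm:hessian}]
Let $\ell=k+a$. The triples $(L,x,Q)$ of Definition \ref{def:associated} form a smooth irreducible variety of dimension $\ell(n-\ell)$ which dominates $\cY_\ell(\cV)$. By generic smoothness, $c_\cV(\ell)$ is the dimension of the tangent space to the fiber at a general triple. Write $Q=L\oplus A$ with $A\subset M$.

Over our chart, the cotangent bundle is $\Hom(L,W)\times\Hom(W,L)$, with the trace pairing. The point $(y,\xi)$ corresponds to the graph of $y$, together with the endomorphism which kills this graph and equals $(1+y)\xi$ on $W$. So the fiber over $Q$ is cut out of the conormal bundle by the linear conditions $\im y\subset A$ and $\xi|_A=0$.

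Complete $F=F_1$ to a system of local equations $F_j$ of $\cV$ with independent differentials. The conormal bundle consists of the points $(y,\sum t_j\,dF_j(y))$ with $y\in\cV$. Its tangent space at $(L,x)$ is therefore
\[
\{(\alpha,\beta)\ :\ \alpha\in T_L\cV,\ \ \beta|_{T_L\cV}=\operatorname{Hess}_L(F)(\alpha,\cdot)|_{T_L\cV}\}.
\]
We must count the pairs for which $\alpha\in P_A$ and $\beta$ annihilates $\Hom(L,A)$. Given $\alpha\in P_A$, such a $\beta$ exists exactly when $q(\alpha,P_A)=0$. It is then unique up to the annihilator of $T_L\cV+\Hom(L,A)$, which has dimension $\codim\cV-ka+\dim P_A$.
\end{proof}

\subsection{Polar degrees}

Let $Z\subset\Fl(k,n-k,n)$ be the closure of the set of flags $(\im x,\ker x)$, where $x$ runs over the rank $k$ conormal vectors of $\cV$. Then $\dim Z\leq k(n-k)-1$. We set $[Z]=0$ if the inequality is strict. Fix a line in $\Gr(\ell,n)$, and let $\Omega_\ell$ be the Schubert variety of flags $(L,K)$ such that $L\subset Q\subset K$ for some $Q$ on this line. A general such flag determines $Q$. So $\Omega_\ell$ has dimension $k(n-2k)+1$ and codimension $k(n-k)-1$. We define the \emph{polar degree}
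\[
\delta_\ell(\cV):=[Z]\cdot[\Omega_\ell].
\]
For $k=1$ these are the classical polar degrees, and the following result is due to Kohn \cite{Kohn}.

\begin{proposition}\label{prop:polar}
We have $\ell\in H(\cV)$ if and only if $\delta_\ell(\cV)\neq0$. In that case the equation of $\cY_\ell(\cV)$ has degree $\delta_\ell(\cV)$ in the Pl\"ucker coordinates.
\end{proposition}

\begin{proof}
Take the line to be general. If $c_\cV(\ell)\geq2$, it misses $\cY_\ell(\cV)$, so $Z\cap\Omega_\ell$ is empty. Suppose that $c_\cV(\ell)=1$. The variety of flags $L\subset Q\subset K$ with $(L,K)\in Z$ maps onto $\cY_\ell(\cV)$. By \eqref{eq:dims}, this forces $\dim Z=k(n-k)-1$. The map is birational, since a regular point $Q$ determines its conormal vector up to scalar. So each intersection point of the line with $\cY_\ell(\cV)$ gives exactly one point of $Z\cap\Omega_\ell$. These flags are distinct: if two points of the line lay between $L$ and $K$, then all of them would. Finally, $Z\cap\Omega_\ell$ is transverse by \cite{Kleiman}.
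\end{proof}

\section{Codimension sequences}\label{sec:sequences}

In this section we show that the possible functions $c_\cV$ are governed by a problem about Lagrangian subspaces, and we begin to solve that problem.

\subsection{The linear model}

Let $L$ and $M$ be vector spaces of dimensions $k\geq1$ and $m$. We equip $\Hom(L,M)\oplus\Hom(M,L)$ with the symplectic form
\[
\omega\bigl((\alpha,\beta),(\alpha',\beta')\bigr)=\tr(\beta'\alpha)-\tr(\beta\alpha').
\]
A \emph{model of size $(k,m)$} is a Lagrangian subspace $R$ of this space. Models correspond to pairs $(P,q)$, where $P\subset\Hom(L,M)$ is a subspace and $q$ is a symmetric bilinear form on $P$, via
\[
R=\{(\alpha,\beta)\ :\ \alpha\in P,\ \tr(\beta\alpha')=q(\alpha,\alpha')\text{ for all }\alpha'\in P\}.
\]
For $A\subset M$ of dimension $a$, put $R_A:=\{(\alpha,\beta)\in R:\im\alpha\subset A\subset\ker\beta\}$. The count which ends the proof of Theorem \ref{thm:hessian} gives
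\begin{equation}\label{eq:RA}
\dim R_A=\codim P-ka+\dim P_A+\corank(q|_{P_A}).
\end{equation}
Let $f_R(a)$ be the value of $\dim R_A$ for general $A$, which is also its minimum value. Note that $f_R(0)=\codim P$.

If $R$ is the model attached to $\cV$ by \eqref{eq:data}, then Theorem \ref{thm:hessian} reads
\begin{equation}\label{eq:cf}
c_\cV(k+a)=e+f_R(a),\qquad e:=\codim\cV-\codim P.
\end{equation}
Here $e$ is the codimension of $T_L\cV+\Hom(L,M)$ in $\Hom(L,W)$. This sum is annihilated by $x$, so $e\geq1$. We will use three operations on models.

\begin{lemma}\label{lem:operations}
Let $R$ be a model of size $(k,m)$.
\begin{enumerate}
\item[\rm(i)] There is a model $R'$ of size $(k,m)$ with $f_{R'}(a)=f_R(m-a)$.
\item[\rm(ii)] For $0\leq a\leq m$, there are a model $R'$ of size $(k,m-a)$ and a constant $\kappa\geq0$ such that $f_R(a+j)=\kappa+f_{R'}(j)$ for all $j$.
\item[\rm(iii)] If $R'$ has size $(k',m)$, then $f_R+f_{R'}$ is the function of a model of size $(k+k',m)$.
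\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace $(\alpha,\beta)$ by $(\beta^*,\alpha^*)$ and $A$ by its annihilator. For (ii), fix a general $A$ of dimension $a$, and put $J=\Hom(L,A)\oplus0$. The image $R'$ of $R\cap J^\perp$ in
\[
J^\perp/J=\Hom(L,M/A)\oplus\Hom(M/A,L)
\]
is Lagrangian. For $A'\supset A$, the map $R_{A'}\to R'_{A'/A}$ is surjective with kernel $R\cap J$. For (iii), take $R\oplus R'$, built on $L\oplus L'$ and the same space $M$.
\end{proof}

\subsection{Realization}

The model of a variety is computed at a general point, so one might expect it to satisfy integrability conditions. The next proposition shows that $f_R$ is subject to none.

\begin{proposition}\label{prop:realize}
For every model $R$ of size $(k,m)$, there is a variety $\cV\subset\Gr(k,2k+m)$ of conormal rank $k$ with $c_\cV(k+a)=1+f_R(a)$ for all $a$.
\end{proposition}

\begin{proof}
Let $R$ correspond to $(P,q)$. Let $L'$ be a copy of $L$, and put $W=M\oplus L'$. Write the points of the chart $\Hom(L,W)$ as $(y,z)$, and let $\cV$ be the closure of the paraboloid
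\[
\{(y,z)\ :\ y\in P,\ \ \tr z=\tfrac12q(y,y)\}.
\]
Its codimension is $\codim P+1$. Centering the chart at another point only translates the coordinates. At any point of the paraboloid, a general conormal vector is the differential of
\[
F=t\bigl(\tfrac12q(y,y)-\tr z\bigr)+\tr(\beta y),
\]
where $t\neq0$, $\beta$ annihilates $P$, and $q$ is extended arbitrarily to $\Hom(L,M)$. As a map $W\to L$, this covector restricts to $-t\cdot\mathrm{id}$ on $L'$. So it has rank $k$, and its kernel $M'$ projects isomorphically onto $M$. Since $dF$ vanishes on $\Hom(L,M')$, an element of this space is tangent to $\cV$ exactly when its $y$-component lies in $P$. The data \eqref{eq:data} are therefore isomorphic to $(P,tq)$, and the claim follows from \eqref{eq:RA} and \eqref{eq:cf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Take $L=M=\bC^m$. For $0\leq d\leq m$, the space
\[
R^{(d)}=\{(\alpha,\ \alpha^T-\tau\cdot\mathrm{id})\ :\ \alpha\in\End(\bC^m),\ \tau\in\bC,\ \tr\alpha=d\tau\}
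\]
is isotropic of dimension $m^2$, so it is a model of size $(m,m)$. A general $A$ is nondegenerate for the standard bilinear form. Let $\Pi=\Pi^T$ be the orthogonal projection onto $A$. The conditions defining $R^{(d)}_A$ are $\Pi\alpha=\alpha$ and $(\alpha^T-\tau)\Pi=0$. Together they say that $\alpha=\tau\Pi$, and the trace condition becomes $a\tau=d\tau$. Hence $f_{R^{(d)}}(a)$ is $1$ for $a=d$ and $0$ otherwise.

Now add $c_d-1$ copies of $R^{(d)}$ for each $d$, using Lemma \ref{lem:operations}(iii). To reach size $(k,m)$, add copies of the model of size $(1,m)$ given by a nondegenerate form on $M$, whose function is zero. Then apply Proposition \ref{prop:realize}.
\end{proof}

\subsection{Convex approximation}

For subspaces $S,T\subset L$, let $R(S,T):=\{(\alpha,\beta)\in R:\alpha(S)=0,\ \im\beta\subset T\}$. We define
\begin{equation}\label{eq:g}
\begin{split}
\varphi_R(a)&:=\max_{S,T\subset L}\ \bigl[\dim R(S,T)-(m-a)\codim S-a\dim T\bigr],\\
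g_\cV(k+a)&:=e+\varphi_R(a),
\end{split}
\end{equation}
where in the second line $R$ and $e$ are as in \eqref{eq:cf}. The slopes in this maximum are integers between $-k$ and $k$. The pair $(S,T)=(L,0)$ shows that $\varphi_R\geq0$, so $g_\cV\geq1$. The dimension count below follows a pattern familiar from general representations of quivers; compare \cite{CB}.

\begin{proof}[Proof of Theorem \ref{thm:range}(a)]
The kernel of the natural map
\[
R(S,T)\to\Hom(L/S,M/A)\oplus\Hom(A,T)
\]
lies in $R_A$. This gives $\varphi_R\leq f_R$.

For the upper bound, note that the spaces $R_A$ form a vector bundle over a dense open subset of $\Gr(a,M)$. Let $\Gamma\subset R$ be the closure of its image. Let $(\alpha,\beta)\in\Gamma$ be general, with $\rk\alpha=s$ and $\rk\beta=t$. The subspaces $A$ with $\im\alpha\subset A\subset\ker\beta$ form a variety of dimension $(a-s)(m-a-t)$. Hence
\begin{equation}\label{eq:Gamma}
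\dim\Gamma\geq f_R(a)+s(m-a)+ta-st.
\end{equation}

We claim that $\alpha\beta=0$. Let $v=(\alpha,\beta)\in R_A$ with $A$ general, and let $\theta\in\End(M)$. Extend $v$ to a curve $v(\tau)\in R_{\exp(\tau\theta)A}$. Then $v'(0)\in R$, while $v'(0)-(\theta\alpha,-\beta\theta)$ lies in $\Hom(L,A)\oplus\Hom(M/A,L)$. Both of these spaces are isotropic and contain $v$. Therefore
\[
0=\omega\bigl(v,(\theta\alpha,-\beta\theta)\bigr)=-2\tr(\theta\alpha\beta).
\]
Since $\theta$ is arbitrary, the claim follows.

We thus obtain a rational map $(\alpha,\beta)\mapsto(\im\beta\subset\ker\alpha)$ from $\Gamma$ to a flag variety of dimension $s(k-s)+t(k-s-t)$. Its fiber over $T\subset S$ lies in $R(S,T)$. By \eqref{eq:Gamma}, some pair with $\codim S=s$ and $\dim T=t$ satisfies
\[
\dim R(S,T)-s(m-a)-ta\ \geq\ f_R(a)-s(k-s)-t(k-t)\ \geq\ f_R(a)-\lfloor k^2/2\rfloor.\qedhere
\]
\end{proof}

\begin{example}[Projective varieties]
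If $k=1$, then $e=1$ and there are four pairs $(S,T)$. We obtain
\[
c_\cV(\ell)=\max\bigl(1,\ \codim\cV-(\ell-1),\ \codim\cV^\vee-(n-1-\ell)\bigr),
\]
which contains \eqref{eq:holme}.
\end{example}

\begin{example}[Lower bounds for the constants]\label{eg:sharp}
Let $k\geq2$ and $d=\lfloor k/2\rfloor$. Take $M=L$, $P=\End(L)$ and
\[
q(\alpha,\alpha')=\tr(\alpha\alpha')-\tfrac1d\tr(\alpha)\tr(\alpha').
\]
On $\Hom(L,A)$ this form is pulled back from $\End(A)$. There it has corank one if $a=d$, and is nondegenerate otherwise. So $f_R(a)=a(k-a)$ for $a\neq d$, and $f_R(d)=\lfloor k^2/4\rfloor+1$.

Let $\cV$ be the variety of Proposition \ref{prop:realize}. Then $H(\cV)=\{k,2k\}$, so every convex function below $c_\cV$ is at most $1$. Thus the constant in Theorem \ref{thm:range}(a) must be at least $\lfloor k^2/4\rfloor+1$. Moreover $g_\cV=1$. Taking an even $a$ nearest to $k/2$ shows that, for $k\geq3$, the threshold in Theorem \ref{thm:range}(b) must exceed $k/2-1$.
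\end{example}

\subsection{Grassmannians of lines}

For $k=2$, a single gap in the range determines its shape.

\begin{lemma}\label{lem:two}
Let $R$ be a model of size $(2,m)$ with $f_R(0)=0$ and $f_R(1)>0$. Then the zero set of $f_R$ is $\{0,2,\ldots,2j\}$ for some $j\geq0$.
\end{lemma}

\begin{proof}
We have $P=\Hom(L,M)=M\oplus M$, and $f_R(a)$ is the corank of $q$ on $A\oplus A$. Write
\[
q=\begin{pmatrix}p_1&p_2+\eta\\ p_2-\eta&p_3\end{pmatrix},
\]
where the $p_j$ are symmetric forms on $M$ and $\eta$ is skew. The condition $f_R(1)>0$ says that the corresponding quadratic polynomials satisfy $p_1p_3=p_2^2$. By unique factorization there are two cases.

In the first case, the $p_j$ are multiples of one quadratic form. After a change of basis in $L$, we have $p_2=p_3=0$. Then $\det(q|_{A\oplus A})=\det(\eta|_A)^2$. For general $A$, this is nonzero exactly when $a$ is even and $a\leq\rk\eta$.

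In the second case, $(p_1,p_2,p_3)=(v_1^2,v_1v_2,v_2^2)$ for linear forms $v_1,v_2$, which we write as column vectors. After changing $\eta$, we have
\[
q=\begin{pmatrix}0&\eta\\-\eta&0\end{pmatrix}+\begin{pmatrix}v_1\\v_2\end{pmatrix}\begin{pmatrix}v_1^T&v_2^T\end{pmatrix}.
\]
For odd $a$, the first summand has corank at least two on $A\oplus A$, so $f_R(a)>0$. For even $a$, put $\eta'=\eta+2(v_1v_2^T-v_2v_1^T)$. Then
\[
\det(q|_{A\oplus A})=\Pf(\eta|_A)^3\,\Pf(\eta'|_A).
\]
Indeed, restrict everything to $A$. If $\eta$ is invertible, then both sides equal $\det(\eta)^2(1+2v_2^T\eta^{-1}v_1)$, and the general case follows by continuity. So $f_R(a)=0$ exactly when $a$ is even and $a\leq\min(\rk\eta,\rk\eta')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(c)]
By \eqref{eq:cf}, the range is empty or a translate of the zero set of $f_R$. Suppose that this zero set is not an interval. Then there is a zero $a$, other than the largest one, such that $a+1$ is not a zero. By Lemmas \ref{lem:operations}(ii) and \ref{lem:two}, the zeros in $[a,m]$ form a progression $a,a+2,\ldots$ with at least two terms. After reversing by Lemma \ref{lem:operations}(i), the same argument shows that the zeros in $[0,a+2]$ form a progression $a+2,a,\ldots$.
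\end{proof}

\section{Periodicity}\label{sec:periodicity}

This section proves Theorem \ref{thm:range}(b). The idea is to enlarge $A$ by a subspace on half of which $q$ vanishes. The rank of $q$ is then controlled by a block matrix with no symmetry, to which the following theorem applies.

\begin{theorem}[{\cite{FR,DM}}]\label{thm:DM}
Let $B$ be a linear space of bilinear forms on a complex vector space of dimension $u$. Let $\nu$ be the maximum of $\dim S_1+\dim S_2-u$ over all pairs of subspaces with $B(S_1,S_2)=0$. For every $d\geq\max(1,u-1)$, there is a $d\times d$ block matrix with blocks in $B$ and rank at least $d(u-\nu)$.
\end{theorem}

Here $u-\nu$ is the rank of the generic element of $B$ over the free skew field, by Fortin and Reutenauer \cite{FR}. The statement is \cite[Theorem 1.8]{DM}, applied to an invertible submatrix of that size. We use it to show that the slope of $f_R$ over one even step nearly bounds all later slopes from below.

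\begin{lemma}\label{lem:slope}
Let $R$ be a model of size $(k,m)$. Let $p=2d$ with $d\geq k$, and assume that $m\geq(k^2+1)p$. There is an integer $\sigma$ such that
\[
f_R(p)\leq f_R(0)+\sigma p\qquad\text{and}\qquad f_R(b)\geq f_R(0)+\sigma b-4k^3p\quad\text{for }0\leq b\leq m.
\]
\end{lemma}

\begin{proof}
Let $R$ correspond to $(P,q)$. Put $U=L^*$, so that $P\subset U\otimes M$, and let $E\subset\Hom(M,L)$ be the annihilator of $P$.

\emph{Step 1: making $P$ a tensor product.} For $M'\subset M$, let $E(M')\subset L$ be the sum of the spaces $\beta(M')$ with $\beta\in E$. Choose $M_0\subset M$ minimizing
\[
\codim M_0+kp\dim E(M_0).
\]
Comparison with $M$ gives $\codim M_0\leq k^2p$, so $\dim M_0\geq p$. Put $T=E(M_0)$ and $t=\dim T$, and let $U_0\subset U$ be the annihilator of $T$. Then $U_0\otimes M_0\subset P$. We claim that
\begin{equation}\label{eq:step1}
P_A=U_0\otimes A\quad\text{for general }A\subset M_0\text{ of dimension }p.
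\end{equation}

It suffices to show that evaluation $E\to T^p$ at a general $(z_1,\ldots,z_p)\in M_0^p$ is surjective. For nonzero $u\in T^*$, consider $M_u=\{z\in M_0:u(\beta z)=0\text{ for all }\beta\in E\}$. We have $\dim E(M_u)<t$. By minimality, $M_u$ has codimension at least $kp$ in $M_0$. Surjectivity fails only if some point $[u_1:\cdots:u_p]\in\bP((T^*)^p)$ satisfies $\sum_ju_j(\beta z_j)=0$ for all $\beta\in E$. Each such point imposes at least $kp$ independent linear conditions on the tuple. Since $kp>tp-1$, this proves \eqref{eq:step1}.

\emph{Step 2: choosing isotropic vectors.} For $z,z'\in M_0$, let $\gen{z,z'}$ be the bilinear form $(u,u')\mapsto q(u\otimes z,u'\otimes z')$ on $U_0$. Its transpose is $\gen{z',z}$. We construct subspaces $M_0\supset M_1\supset\cdots\supset M_d$ and vectors $v_j\in M_{j-1}$ as follows.

Let $C_j$ be an irreducible component of the cone $\{v\in M_{j-1}:\gen{v,v}=0\}$. It has codimension at most $k^2$ in $M_{j-1}$. Choose a regular point $v_j\in C_j$ at which the linear map $\gen{v,\cdot}$ on $M_{j-1}$ has the largest rank among all $v\in C_j$. Put
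\[
B_j:=\gen{v_j,M_{j-1}},\qquad M_j:=\{z\in T_{v_j}C_j\ :\ \gen{v_j,z}=0\}.
\]
Then $\gen{v_i,v_j}=0$ for all $i$ and $j$. Also $M_j$ has codimension at most $2k^2$ in $M_{j-1}$, so
\begin{equation}\label{eq:codimMd}
\codim M_d\leq k^2p+2k^2d=2k^2p.
\end{equation}

We claim that $\gen{z,z'}\in B_j$ for all $z,z'\in M_j$. This is a version of the classical lemma on elements of maximal rank in a space of matrices \cite{Flanders}. Choose a curve $v(\tau)$ in $C_j$ with $v(0)=v_j$ and $v'(0)=z$. The rank of $\gen{v(\tau),\cdot}$ is constant for small $\tau$. So there is a curve $w(\tau)$ in $M_{j-1}$ with $w(0)=z'$ and $\gen{v(\tau),w(\tau)}=0$. Differentiating gives $\gen{z,z'}=-\gen{v_j,w'(0)}\in B_j$, as claimed. In particular, $B_1\supset B_2\supset\cdots\supset B_d$.

Let $\nu$ be the number attached to $B_d$ in Theorem \ref{thm:DM}, attained by $S_1,S_2\subset U_0$. We set $\sigma:=\nu-t$.

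\emph{Step 3: the upper bound.} By Theorem \ref{thm:DM}, there is a $d\times d$ block matrix $(b_{ij})$ with $b_{ij}\in B_d$ and rank at least $d(k-t-\nu)$. Since $B_d\subset B_i$, we can choose $w_{ij}\in M_{i-1}$ with $\gen{v_i,w_{ij}}=b_{ij}$. Put $w_j=\sum_h\varepsilon^{-h}w_{hj}$. For $h>i$ we have $w_{hj}\in M_i$, and hence $\gen{v_i,w_{hj}}=0$. Therefore
\[
\gen{\varepsilon^iv_i,w_j}=b_{ij}+O(\varepsilon).
\]
For small $\varepsilon\neq0$, the block Gram matrix of the $p$ vectors $\varepsilon v_1,\ldots,\varepsilon^dv_d,w_1,\ldots,w_d$ is thus of the form
\[
\begin{pmatrix}0&G\\G^T&*\end{pmatrix},\qquad\rk G\geq d(k-t-\nu).
\]
Its rank is at least $2\rk G\geq p(k-t-\nu)$. The same bound then holds for a general $p$-tuple in $M_0$. So for general $A\subset M_0$ of dimension $p$, the form $q$ has corank at most $p\nu$ on $U_0\otimes A$. By \eqref{eq:RA} and \eqref{eq:step1},
\[
f_R(p)\leq\dim R_A\leq f_R(0)-kp+(k-t)p+p\nu=f_R(0)+\sigma p.
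\]

\emph{Step 4: the lower bound.} Let $A\subset M$ have dimension $b$, and put $A'=A\cap M_d$. By Step 2, the subspaces $S_1\otimes A'$ and $S_2\otimes A'$ of $P_A$ are orthogonal for $q$. Hence
\[
\dim P_A+\corank(q|_{P_A})\ \geq\ (\dim S_1+\dim S_2)\dim A'\ \geq\ (k+\sigma)(b-2k^2p),
\]
where we used \eqref{eq:codimMd}. Since $k+\sigma=\dim S_1+\dim S_2\leq2k$, the lower bound follows from \eqref{eq:RA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(b)]
By part (a), we may assume that $k\geq2$. We use the variable $a=\ell-k$, in which $I$ becomes $[a_-,a_+]$. Let $\sigma_0\in\mathbb Z$ be the slope of $\varphi_R$ on $I$, and put $h=f_R-\varphi_R$. Then $0\leq h\leq k^2/2$.

Suppose that $a\in I$ and $b:=a_+-a\geq17k^4$. Let $p$ be even, with $2k\leq p\leq4k$. Apply Lemma \ref{lem:slope} to the model of Lemma \ref{lem:operations}(ii). The lower bound gives
\[
(\sigma-\sigma_0)b\ \leq\ 16k^4+h(a_+)-h(a)\ <\ b.
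\]
Since $\sigma$ and $\sigma_0$ are integers, we get $\sigma\leq\sigma_0$. The upper bound now gives $h(a+p)\leq h(a)$.

Every even number that is at least $2k$ is a sum of such steps $p$. By Lemma \ref{lem:operations}(i), we may also take steps to the left. So for $a,a'\in I$ of the same parity, we have $h(a')\leq h(a)$ whenever
\[
a+2k\leq a'\leq a_+-17k^4\qquad\text{or}\qquad a_-+17k^4\leq a'\leq a-2k.
\]

Now let $a'$ have distance at least $18k^4$ from both ends of $I$, and let $a\in I$ have the same parity. If $|a-a'|\geq2k$, then $h(a')\leq h(a)$ by the above. Otherwise, since $4k\leq k^4$, we have $h(a')\leq h(a'+4k)\leq h(a)$. Thus $a'$ minimizes $h$ on its parity class in $I$.
\end{proof}

\section{Complete intersections}\label{sec:ci}

In this section we compute $c_\cV$ for every smooth complete intersection, with no genericity assumption. Define
\[
\epsilon(k,\ell):=\begin{cases}
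k(\ell-k)&\text{if }\min(k,\ell-k)\leq1,\\
2&\text{if }\min(k,\ell-k)=2\text{ and $\ell$ is odd},\\
0&\text{otherwise.}
\end{cases}
\]
This is the dual defect of $\Gr(k,\ell)$ in its Pl\"ucker embedding \cite{KnopMenzel}. By Katz's theorem \cite{Katz}, the dual defect of a smooth projective variety is the corank of the Hessian of a general tangent hyperplane section at its point of tangency.

\begin{theorem}\label{thm:ci}
Let $\cV\subset\Gr(k,n)$ be a smooth complete intersection of $\gamma\geq1$ hypersurfaces of degrees $d_1,\ldots,d_\gamma$, and let $k\leq\ell\leq n-k$. Then $\cV$ has conormal rank $k$, and $\cY_\ell(\cV)$ consists of all $Q$ for which $\Gr(k,Q)$ meets $\cV$ non-transversely. Moreover,
\[
c_\cV(\ell)=\begin{cases}
\max\bigl(1,\ \gamma-k(\ell-k)\bigr)&\text{if some }d_j\geq2,\\
\max\bigl(1,\ \gamma-k(\ell-k),\ \epsilon(k,\ell)-\gamma+2\bigr)&\text{if all }d_j=1.
\end{cases}
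\]
In particular, if some $d_j\geq2$, then every Chow--Lam discriminant of $\cV$ is nontrivial and equals the principal Chow--Lam form.
\end{theorem}

\begin{proof}
The normal bundle $\bigoplus\cO(d_j)$ is ample. So the map $(L,[x])\mapsto[x]$ from the projectivized conormal bundle to $\bP(\End(\bC^n))$ is finite. By Lemma \ref{lem:form}, the conormal vectors of rank $r\geq1$ form a set of dimension at most $r(n-r)$. For $r<k$ this is less than $k(n-k)$, so $\cV$ has conormal rank $k$.

Let $X$ be the set of triples $(L,x,Q)$, where $x$ is a nonzero conormal vector at $L$ and $L\subset Q\subset\ker x$. The triples satisfying only $L\subset Q$ form a smooth variety of dimension $k(n-k)+(\ell-k)(n-\ell)$, in which $X$ is locally cut out by $k(\ell-k)$ equations. Thus every component of $X$ has dimension at least $\ell(n-\ell)$. The part of $X$ where $\rk x=r<k$ has dimension at most
\[
r(n-r)+(\ell-k)(n-\ell-r)=\ell(n-\ell)-(k-r)(n-\ell-r)<\ell(n-\ell).
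\]
So the rank $k$ part is dense. Hence $X$ is irreducible of dimension $\ell(n-\ell)$, and its image in $\Gr(\ell,n)$ is $\cY_\ell(\cV)$. This image is the non-transverse locus.

Next, let $\mathcal E=\bigoplus_jH^0(\Gr(k,\ell),\cO(d_j))$. Let $\Sigma$ be the variety of triples $(F,L,[t])$ with $F\in\mathcal E$, $F(L)=0$ and $\sum t_j\,dF_j(L)=0$. It is a vector bundle over a projective bundle over $\Gr(k,\ell)$, and has dimension $\dim\mathcal E-1$. Its image $\Delta\subset\mathcal E$ is the cone over the dual variety of that projective bundle. By Katz's theorem, $\codim\Delta=1+\delta$, where $\delta$ is the general corank of
\[
\begin{pmatrix}G&J^T\\J&0\end{pmatrix},\qquad G=\operatorname{Hess}_L\Bigl(\sum t_jF_j\Bigr),\quad J=(dF_2,\ldots,dF_\gamma)_L.
\]
Order the degrees so that $d_1$ is largest. Then $J$ is a general $(\gamma-1)\times k(\ell-k)$ matrix, independent of $G$. If $d_1\geq2$, then $G$ is a general symmetric matrix. If all $d_j=1$, then $G$ has corank $\epsilon(k,\ell)$. The corank of the bordered matrix is the dimension of the cokernel of $J$ plus the corank of $G$ on $\ker J$. Hence
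\[
\delta=\max\bigl(0,\ \gamma-1-k(\ell-k),\ \corank G-\gamma+1\bigr).
\]

It remains to show that $c_\cV(\ell)=1+\delta$. Restricting the equations of $\cV$ to $\Gr(k,Q)$ defines, locally on $\Gr(\ell,n)$, a morphism to $\mathcal E$. The preimage of $\Delta$ is $\cY_\ell(\cV)$, so $c_\cV(\ell)\leq1+\delta$. On the other hand, each nonempty fiber of $\Sigma\to\Delta$ has dimension at least $\delta$. The fibers of $X\to\cY_\ell(\cV)$ are $\bC^*$-bundles over such fibers, so $c_\cV(\ell)\geq1+\delta$.
\end{proof}

The constants in Theorem \ref{thm:range} remain to be optimized. Example \ref{eg:sharp} suggests the following.

\begin{question}
Can $\lfloor k^2/2\rfloor$ in Theorem \ref{thm:range}(a) be replaced by $\lfloor k^2/4\rfloor+1$? Can $18k^4$ in Theorem \ref{thm:range}(b) be replaced by a linear function of $k$?
\end{question}

\end{document}
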